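\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dfive}{\mathbf{D}_5}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{On the height zeta function of the quartic\\
del Pezzo surface of type $\Dfive$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de la Bret\`eche and Browning on
the height zeta function of the surface
$$
X:\quad x_0x_1-x_2^2=x_0x_4-x_1x_2+x_3^2=0,
$$
which continues it to $\Re(s)>9/10$ and yields Manin's conjecture with a
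power saving. The proof consists of two applications of Euler's summation
formula. It uses neither a universal torsor nor exponential sums.
\end{abstract}

\section{Introduction}

Let $X\subset\bfP^4$ be a quartic del Pezzo surface over $\Q$, possibly
singular, whose rational points are Zariski dense, and let $U$ be the
complement of its lines. A rational point of $\bfP^4$ with coprime integer
coordinates $x_0,\ldots,x_4$ has height $H=\max_i|x_i|$. Manin's conjecture
\cite{fmt} concerns the growth of
$$
N_{U,H}(B)=\#\{\xi\in U(\Q):H(\xi)\leq B\}.
$$
It asserts that $N_{U,H}(B)\sim cB(\log B)^{\rho-1}$, where $\rho$ is the
Picard rank of the minimal desingularisation. A value for $c$ was proposed
by Peyre \cite{peyre}.

From now on $X$ is the surface
$$
x_0x_1-x_2^2=x_0x_4-x_1x_2+x_3^2=0.
$$
It has one singular point, of type $\Dfive$, and one line, cut out by
$x_0=0$. Here $\rho=6$. Since $X$ is an equivariant compactification of
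$\mathbb{G}_a^2$, the conjecture follows from the work of Chambert-Loir and
Tschinkel \cite{clt}, whose main theorem gives an unspecified power saving
for smoothly metrised heights. Takloo-Bighash, Tanimoto and Tschinkel
\cite{ttt} have recently obtained the leading term for much more general
groups, and Derenthal and Frei \cite{df} have obtained it for $X$ over
imaginary quadratic fields.

The most precise results on $X$ are due to de la Bret\`eche and Browning
\cite{bb}. Their method has been adapted to other surfaces
\cite{bb2,bbd,loughran}, but we know of no other proof of these results.
Our purpose is to give a simpler one. Write $s=\sigma+it$, and for large
$\sigma$ put
$$
Z_{U,H}(s)=\sum_{\xi\in U(\Q)}H(\xi)^{-s}.
$$
As in \cite{bb}, let
\begin{align*}
E_1(s+1)&=\zeta(6s+1)\zeta(5s+1)\zeta(4s+1)^2\zeta(3s+1)\zeta(2s+1),\\
E_2(s+1)&=\frac{\zeta(14s+3)\zeta(13s+3)^3}
{\zeta(10s+2)\zeta(9s+2)\zeta(8s+2)^3\zeta(7s+2)^3\zeta(19s+4)}.
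\end{align*}
The only pole of $E_1(s)$ is at $s=1$, and has order $6$. The Euler product
of $E_2(s)$ converges absolutely for $\sigma>9/10$. The main result is the
following.

\begin{thm}\label{t1}
There are a real number $\beta$, a function $G_1$ holomorphic for
$\sigma>5/6$, and a function $G_2$ holomorphic for $\sigma>4/5$, such that
\begin{equation}\label{decomp}
Z_{U,H}(s)=E_1(s)E_2(s)G_1(s)+\frac{12/\pi^2+2\beta}{s-1}+G_2(s)
\end{equation}
for $\sigma>1$. Hence $(s-1)^6Z_{U,H}(s)$ extends holomorphically to
$\sigma>9/10$. We have $G_1(1)\neq0$. For every $\ve>0$ the function $G_1$
is bounded on $\sigma\geq5/6+\ve$, and
\begin{equation}\label{growth}
G_2(s)\ll_\ve(1+|t|)^{6\max\{1-\sigma,0\}+\ve}
\qquad(\sigma\geq4/5+\ve).
\end{equation}
\end{thm}

This is \cite[Theorem 1]{bb}, except that $G_2$ is obtained there only for
$\sigma>5/6$. The exponent in \eqref{growth} is written there as
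$6(1-\sigma)+\ve$, which must be read as applying to $\sigma\leq1$; compare
\cite[Theorem 1]{bb2}. The summand $12/\pi^2$ plays no separate role for us,
and is retained to match \cite{bb}. From Theorem \ref{t1} alone we shall
deduce the asymptotic formula.

\begin{thm}\label{t2}
There is a polynomial $P$ of degree $5$ such that
$$
N_{U,H}(B)=BP(\log B)+O_\delta(B^{1-\delta})
$$
for all $B\geq1$ and $\delta\in(0,1/11)$. Its leading coefficient is
$\tau_\infty\tau/28800$, where
\begin{align}
\tau&=\prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p+\frac1{p^2}\Big),\notag\\
\tau_\infty&=\int_0^1\int_{-1}^{1/v}
\Big(\min\{\sqrt{u^3+1},1/v^3\}-\sqrt{\max\{u^3-1,0\}}\Big)\dd u\dd v.
\label{tauinf}
\end{align}
\end{thm}

The range $\delta<1/12$ is \cite[Theorem 2]{bb}, and the range
$\delta<1/11$ is announced there without proof. The agreement with Peyre's
constant is checked in \cite[\S2]{bb}.

The proof in \cite{bb} passes to a universal torsor in nine variables. It
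then derives a preliminary asymptotic formula by M\"obius inversions, a
succession of summations, and an equidistribution estimate for squares based
on Weyl's inequality. We dispense with all of these steps. We have
$U(\Q)=\Q^2$, and in either coordinate the $p$-adic factor of the summand is
a linear combination of characteristic functions of discs. A choice of one
disc for each prime defines an arithmetic progression in $\Q$, and the error
in Euler's summation formula is bounded uniformly over all progressions. So
the sum over a coordinate can be replaced by an integral, at a cost measured
by the absolute values of the coefficients (Lemma \ref{euler}). This cost is
finite for $\sigma>3/4$ in the first coordinate and for $\sigma>4/5$ in the
second. Both thresholds are below $5/6$, so no cancellation is needed.

Several ingredients come from earlier work. That the main term is a product
of local height integrals is the point of view of \cite{clt}, where it
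arises from the trivial character in the Poisson formula. Our order of
summation corresponds to the order in which the torsor variables $y_3$ and
$y_1$ are treated in \cite{bb}. The expansion of the Euler product, and the
uses of the Phragm\'en--Lindel\"of principle and of moments of $\zeta$,
follow \cite[\S\S6--7]{bb}. No result of \cite{bb} or \cite{clt} is assumed.

\section{Local densities}\label{local}

Setting $x_0=1$ shows that $(x,y)\mapsto[1,x^2,x,y,x^3-y^2]$ is a bijection
from $\Q^2$ to $U(\Q)$. The height of this point is $\prod_\nu H_\nu(x,y)$,
where $\nu$ runs over the places of $\Q$ and
$$
H_\nu(x,y)=\max\{1,|x|_\nu^2,|y|_\nu,|x^3-y^2|_\nu\}.
$$
We give $\Q_\infty=\R$ Lebesgue measure, and $\Q_p$ the Haar measure with
$\vol(\Z_p)=1$. Put
$$
W_\nu(x,s)=\int_{\Q_\nu}H_\nu(x,y)^{-s}\dd y,\qquad
F_\nu(s)=\int_{\Q_\nu}W_\nu(x,s)\dd x.
$$

We start with a prime $p$. A \emph{disc} is a set $\alpha+p^k\Z_p$ with
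$\alpha\in\Q_p$ and $k\in\Z$. For $x\in\Q_p$ and an integer $e\geq0$, let
$S_e(x)=\{y\in\Q_p:H_p(x,y)\leq p^e\}$. Then
\begin{equation}\label{layers}
H_p(x,y)^{-s}=(1-p^{-s})\sum_{e\geq0}p^{-es}\one_{S_e(x)}(y)
\qquad(\sigma>0).
\end{equation}
For $k\geq1$ let $\eta(a;p^k)$ be the number of square roots of $a$ modulo
$p^k$. As a function of $a\in\Z_p^\times$ it is at most $4$, has mean value
$1$, and depends only on $a$ modulo $p$ (modulo $8$ if $p=2$).

\begin{lem}\label{fibres}
The set $S_e(x)$ is empty except in the following two disjoint cases.
\begin{enumerate}
\item[(i)] If $|x|_p\leq p^{\lfloor e/3\rfloor}$, it is the disc
$p^{-\lfloor e/2\rfloor}\Z_p$.
\item[(ii)] If $x=p^{-2j}a$, with $a\in\Z_p^\times$ and $j$ an integer such
that $4j\leq e<6j$, it is a disjoint union of $\eta(a;p^{6j-e})$ discs of
volume $p^{e-3j}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|x|_p^3\leq p^e$, then $H_p(x,y)\leq p^e$ is equivalent to
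$|y|_p^2\leq p^e$. Suppose that $|x|_p^3>p^e$. Any $y\in S_e(x)$ then
satisfies $|y|_p^2=|x|_p^3$, so that $x=p^{-2j}a$ and $y=p^{-3j}a\vr$ with
$a,\vr\in\Z_p^\times$. The inequalities $|x|_p^2\leq p^e<|x|_p^3$ say that
$4j\leq e<6j$, and they imply $|y|_p\leq p^e$. Since
$x^3-y^2=p^{-6j}a^2(a-\vr^2)$, the only remaining condition is
$\vr^2\equiv a\pmod{p^{6j-e}}$.
\end{proof}

\begin{lem}\label{Fp}
Put $u_k=p^{k-1-ks}$. For $\sigma>5/6$ we have
$$
F_p(s)=\frac{1-u_1}{1-u_6}\Big(1+u_1+u_2+u_3+u_4+\frac{u_5}{p}
+\Big(1-\frac1p\Big)\frac{u_4+u_5}{1-u_4}\Big).
$$
In particular $F_p(1)=1+6/p+1/p^2$.
\end{lem}

\begin{proof}
Integrating \eqref{layers} by means of Lemma \ref{fibres} gives
$$
\frac{F_p(s)}{1-u_1}=\sum_{e\geq0}p^{\lfloor e/3\rfloor+\lfloor e/2\rfloor-es}
+\Big(1-\frac1p\Big)\sum_{j\geq1}\ \sum_{4j\leq e<6j}p^{e-j-es}.
$$
The first sum begins $1+u_1+u_2+u_3+u_4+u_5/p$, and increasing $e$ by $6$
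multiplies a term by $u_6$. In the second we write $j=1+m+n$ and
$e=k+4m+6n$, with $m,n\geq0$ and $k\in\{4,5\}$. This representation is
unique, and the summand becomes $u_ku_4^mu_6^n$.
\end{proof}

At the real place we need two facts.

\begin{lem}\label{Finf}
The integral $F_\infty(s)$ converges absolutely and is holomorphic for
$\sigma>5/6$. It is bounded on $\sigma\geq5/6+\ve$ for each $\ve>0$, and
$F_\infty(1)=12\tau_\infty>0$.
\end{lem}

\begin{proof}
Let $g(v)$ be the inner integral in \eqref{tauinf}. Its integrand is
non-negative and $O((2+u)^{-3/2})$, so $g$ is bounded on $(0,1]$. The
substitution $x=u/v^2$, $y=w/v^3$ turns the region $H_\infty\leq v^{-6}$
into
$$
|u|\leq1/v,\qquad|w|\leq1/v^3,\qquad|u^3-w^2|\leq1.
$$
The original region therefore has area $2v^{-5}g(v)$, and
$$
F_\infty(s)=s\int_1^\infty\vol\{H_\infty\leq h\}\frac{\dd h}{h^{s+1}}
=12s\int_0^1v^{6s-6}g(v)\dd v.
$$
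This converges for $\sigma>5/6$. Boundedness holds because
$|F_\infty(s)|\leq F_\infty(\sigma)$, which decreases with $\sigma$.
\end{proof}

\begin{lem}\label{variation}
For fixed $\kappa>0$ we have
$$
\int_\R|\partial_yH_\infty^{-\kappa}|\dd y\ll(1+|x|)^{-2\kappa},\qquad
\int_\R|\partial_xH_\infty^{-\kappa}|\dd x\ll(1+|y|)^{-4\kappa/3}.
$$
\end{lem}

\begin{proof}
In either variable $H_\infty$ is the maximum of six polynomials of degree at
most $3$, so $\R$ splits into $O(1)$ intervals on which it is monotonic.
Each integral is therefore at most a constant times the supremum of
$H_\infty^{-\kappa}$ on the line of integration. Now use
$H_\infty\geq\max\{1,x^2\}$ and
$y^2\leq|x|^3+|x^3-y^2|\leq2H_\infty^{3/2}$.
\end{proof}

This also controls complex exponents. Indeed $H_\infty\geq1$, so for either
partial derivative we have, almost everywhere,
\begin{equation}\label{dominate}
|\partial H_\infty^{-s}|\leq\kappa^{-1}|s|\,|\partial H_\infty^{-\kappa}|
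\qquad(\sigma\geq\kappa).
\end{equation}

\section{A summation formula}\label{formula}

In this section and the next we fix $\kappa\in(4/5,1)$, on which implied
constants may depend. By a \emph{disc series} at $p$ we mean an expansion
$$
f(x,s)=\sum_{i\geq0}c_i\,p^{-e_is}\,\one_{D_i}(x),
$$
where $c_i\in\R$, the $e_i$ are non-negative integers, and the $D_i$ are
discs with $\vol(D_i)\leq p^{e_i}$. The \emph{mass} of the expansion is
$\|f\|=\sum_i|c_i|p^{-e_i\kappa}$. Multiplying by $cp^{-es}$, with $c\in\R$
and $e\geq0$ an integer, gives a disc series of mass $|c|p^{-e\kappa}\|f\|$.

\begin{lem}\label{euler}
For each prime $p$ let $f_p$ be a disc series of finite positive mass.
Suppose that all but finitely many of them have first term $\one_{\Z_p}$,
and that $M=\prod_p\|f_p\|<\infty$. Then there is a function $\Psi(x,s)$,
measurable in $x\in\R$, holomorphic for $\sigma>\kappa$, real for real $s$
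and bounded in modulus by $M$, with the following property. If $\sigma\geq2$
and $\varphi:\R\to\C$ is absolutely continuous with
$\varphi,\varphi'\in L^1(\R)$, then
$$
\sum_{x\in\Q}\varphi(x)\prod_pf_p(x,s)
=\int_\R\varphi(x)\dd x\prod_p\int_{\Q_p}f_p(x,s)\dd x
+\int_\R\varphi'(x)\Psi(x,s)\dd x.
$$
The sum and the products converge absolutely.
\end{lem}

\begin{proof}
Choose a term from each $f_p$, taking the first term for all but finitely
many $p$. By the Chinese remainder theorem, the rationals lying in all the
chosen discs form a progression $\alpha+d^{-1}\Z$, where $d$ is the product
of the volumes of the discs. Indexing the choices by $m$ and multiplying
out, we obtain
$$
\prod_pf_p(x,s)=\sum_m\frac{\gamma_m}{n_m^s}\one_{\alpha_m+d_m^{-1}\Z}(x),
\qquad
\prod_p\int_{\Q_p}f_p(x,s)\dd x=\sum_m\frac{\gamma_md_m}{n_m^s},
$$
the first identity being for $x\in\Q$. Here the $\gamma_m$ are real, the
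$n_m$ are positive integers, $d_m\leq n_m$, and
$\sum_m|\gamma_m|n_m^{-\kappa}=M$. Thus both expansions converge absolutely
for $\sigma\geq2$.

With $\psi(x)=x-\lfloor x\rfloor-1/2$, Euler's summation formula states that
$$
\sum_{x\in\alpha+d^{-1}\Z}\varphi(x)
=d\int_\R\varphi(x)\dd x+\int_\R\varphi'(x)\psi(d(x-\alpha))\dd x.
$$
Apply it to each progression, and take
$$
\Psi(x,s)=\sum_m\gamma_mn_m^{-s}\psi(d_m(x-\alpha_m)).
$$
The same formula bounds the sum of $|\varphi|$ over the $m$th progression by
$d_m\int|\varphi|+\int|\varphi'|$, which justifies the interchange of
summations.
\end{proof}

\section{The two summations}\label{count}

We now apply Lemma \ref{euler} to $y$, and then to $x$. Call a function
$R(s)$ \emph{admissible} if it is holomorphic and $O(|s|)$ for
$\sigma>\kappa$, and real for real $s$. The expansions used below do not
depend on $\kappa$, and so neither do the functions $R_1,R_2$ that they
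produce.

\subsection{Summation over the variable $y$}

\begin{lem}\label{sumy}
For $x\in\Q$ and $\sigma\geq2$ we have
$$
\sum_{y\in\Q}\prod_\nu H_\nu(x,y)^{-s}=\prod_\nu W_\nu(x,s)+r(x,s),
$$
where $R_1(s)=\sum_{x\in\Q}r(x,s)$ converges absolutely for $\sigma>\kappa$
and is admissible.
\end{lem}

\begin{proof}
Let $q$ be the denominator of $x$. We expand $H_p(x,y)^{-s}$ as a disc
series in $y$. If $p\nmid q$, then $H_p=\max\{1,|y|_p^2\}$, and so
$$
H_p(x,y)^{-s}=(1-p^{-2s})\sum_{l\geq0}p^{-2ls}\one_{p^{-l}\Z_p}(y).
$$
This has first term $\one_{\Z_p}$ and mass $1+O(p^{-2\kappa})$. If
$|x|_p=p^k$ with $k\geq1$, we use \eqref{layers}. By Lemma \ref{fibres}, the
set $S_e(x)$ consists of at most four discs of volume at most $p^e$, and it
is empty unless $e\geq\max\{2k,3\}$. The mass is therefore at most
$$
M(p^k)=Cp^{-\max\{2k,3\}\kappa},
$$
for an absolute constant $C$. Extend $M$ multiplicatively, so that the
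product of all the masses is $O(M(q))$.

Lemma \ref{euler}, with $\varphi(y)=H_\infty(x,y)^{-s}$, now gives the
stated identity with
$$
r(x,s)=\int_\R\partial_yH_\infty(x,y)^{-s}\,\Psi_x(y,s)\dd y,
\qquad\Psi_x\ll M(q).
$$
By \eqref{dominate} and Lemma \ref{variation}, this is holomorphic for
$\sigma>\kappa$ and is $O(|s|M(q)(1+|x|)^{-2\kappa})$ there. Finally,
$$
\sum_{q\geq1}M(q)\sum_{n\in\Z}\Big(1+\frac{|n|}{q}\Big)^{-2\kappa}
\ll\sum_{q\geq1}qM(q)
=\prod_p\big(1+O(p^{1-3\kappa}+p^{2-4\kappa})\big),
$$
which is finite because $\kappa>3/4$.
\end{proof}

\subsection{Summation over the variable $x$}

\begin{lem}\label{sumx}
There is an admissible function $R_2$ such that for $\sigma\geq2$ we have
$$
\sum_{x\in\Q}\prod_\nu W_\nu(x,s)=\prod_\nu F_\nu(s)+\zeta(2s-1)R_2(s),
$$
the sum converging absolutely.
\end{lem}

\begin{proof}
By \eqref{layers} and Lemma \ref{fibres},
\begin{align*}
\frac{W_p(x,s)}{1-u_1}
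={}&(1+u_1+u_2)\one_{\Z_p}(x)
+\sum_{e\geq3}p^{\lfloor e/2\rfloor-es}\one_{p^{-\lfloor e/3\rfloor}\Z_p}(x)\\
&+\sum_{j\geq1}\ \sum_{4j\leq e<6j}p^{e-3j-es}\,
\eta(p^{2j}x;p^{6j-e})\one_{p^{-2j}\Z_p^\times}(x).
\end{align*}
The sum over $e\geq3$ is a disc series of mass $O(p^{2-4\kappa})$. In the
double sum, split $p^{-2j}\Z_p^\times$ into $O(p)$ discs on which $\eta$ is
constant. Since $\eta\leq4$ and $\kappa<1$, the result is a disc series of
mass
$$
\ll\sum_{j\geq1}\ \sum_{4j\leq e<6j}p^{1+e-3j-e\kappa}
\ll\sum_{j\geq1}jp^{3j-(6j-1)\kappa}\ll p^{3-5\kappa}.
$$
Put $f_p=(1-u_2)W_p$. The polynomial $(1-u_2)(1-u_1)(1+u_1+u_2)$ has
constant term $1$ and no linear terms, and at $s=\kappa$ we have
$u_1\leq u_2=p^{1-2\kappa}$. Hence $f_p$ is a disc series with first term
$\one_{\Z_p}$ and
$$
\|f_p\|=1+O(p^{2-4\kappa}+p^{3-5\kappa}).
$$
The product of these masses is finite because $\kappa>4/5$.

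Take $\varphi(x)=W_\infty(x,s)$, which is integrable by Lemma \ref{Finf}.
Since $4\kappa/3>1$, Lemma \ref{variation} shows that
$\partial_xH_\infty^{-\kappa}\in L^1(\R^2)$. By \eqref{dominate} and
Fubini's theorem, $\varphi$ is absolutely continuous with integrable
derivative $\int\partial_xH_\infty^{-s}\dd y$. We apply Lemma \ref{euler}
and multiply by $\prod_p(1-u_2)^{-1}=\zeta(2s-1)$. This gives the identity,
with
$$
R_2(s)=\iint_{\R^2}\partial_xH_\infty(x,y)^{-s}\,\Psi(x,s)\dd x\dd y.
$$
As $\Psi$ is bounded, \eqref{dominate} shows that $R_2$ is admissible.
\end{proof}

\section{The height zeta function}\label{zeta}

Lemmas \ref{sumy} and \ref{sumx}, taken first with $s$ real, show that
$Z_{U,H}(s)$ converges absolutely for $\sigma\geq2$, and that
\begin{equation}\label{key}
Z_{U,H}(s)=F_\infty(s)\prod_pF_p(s)+\zeta(2s-1)R_2(s)+R_1(s).
\end{equation}
Since $\kappa$ was arbitrary, $R_1$ and $R_2$ are holomorphic for
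$\sigma>4/5$ and are $O_\ve(|s|)$ for $\sigma\geq4/5+\ve$. It remains to
extract $E_1E_2$ from the Euler product. Let $E_{1,p}$ and $E_{2,p}$ be the
Euler factors of $E_1$ and $E_2$.

\begin{lem}\label{product}
Let $0<\ve<1/6$. Uniformly for $\sigma\geq5/6+\ve$ we have
$$
\frac{F_p(s)}{E_{1,p}(s)E_{2,p}(s)}=1+O(p^{-1-\ve}),
$$
and the left-hand side is holomorphic there.
\end{lem}

\begin{proof}
Put $(a,b,c,d)=(u_5,u_4,u_3,u_2)$, so that $ac=b^2$ and $ad=bc$. Then
\begin{align*}
E_{1,p}^{-1}&=(1-u_6)(1-a)(1-b)^2(1-c)(1-d),\\
E_{2,p}&=\frac{(1-a^2)(1-ab)(1-b^2)^3(1-bc)^3(1-a^3b)}{(1-a^2b)(1-ab^2)^3}.
\end{align*}
We have $|u_k|\leq p^{-(6-k)/6-\ve}$. In particular $E_{2,p}^{-1}$ is
holomorphic and $O(1)$. Give $a,b,c,d,u_1$ the weights $1,2,3,4,5$, and
write $\equiv$ for equality up to $O(p^{-1-\ve})$. Every monomial of weight
at least $6$ is $\equiv0$, as are $a/p$ and $b/p$. So Lemma \ref{Fp} gives
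$$
(1-u_6)(1-b)F_p\equiv1+a+b+c+d-b^2-bc.
$$
Multiplying in turn by $1-a$, by $1-b$ and by $(1-c)(1-d)$, we obtain
\begin{gather*}
1+b+c+d-a^2-ab-2b^2-2bc+ab^2,\\
1+c+d-a^2-ab-3b^2-3bc+a^2b+2ab^2,\\
1-a^2-ab-3b^2-3bc+a^2b+3ab^2,
\end{gather*}
up to terms of weight at least $6$. The last line is also the expansion of
$E_{2,p}$ to this order. Hence $F_p/E_{1,p}\equiv E_{2,p}$.
\end{proof}

We can now prove Theorem \ref{t1}. Define $\beta\in\R$ by
$12/\pi^2+2\beta=R_2(1)/2$, and put
\begin{align*}
G_1(s)&=F_\infty(s)\prod_p\frac{F_p(s)}{E_{1,p}(s)E_{2,p}(s)},\\
G_2(s)&=R_1(s)+\zeta(2s-1)R_2(s)-\frac{R_2(1)}{2(s-1)}.
\end{align*}
By Lemmas \ref{Finf} and \ref{product}, the function $G_1$ is holomorphic
for $\sigma>5/6$ and bounded for $\sigma\geq5/6+\ve$. Lemmas \ref{Fp} and
\ref{Finf} give
\begin{equation}\label{value}
E_2(1)G_1(1)=12\tau_\infty\tau\neq0.
\end{equation}
The poles at $s=1$ cancel in $G_2$, which is therefore holomorphic for
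$\sigma>4/5$.

For $\sigma\geq2$ the identity \eqref{decomp} is just \eqref{key}. Its
right-hand side is holomorphic for $\sigma>1$. By Landau's theorem, a
Dirichlet series with non-negative coefficients is singular at its abscissa
of convergence. Hence $Z_{U,H}(s)$ converges, and \eqref{decomp} holds, for
all $\sigma>1$. It follows from \eqref{decomp} that $G_2(s)\ll_\ve1$ for
$\sigma\geq1+\ve$.

In the strip $4/5+\ve\leq\sigma\leq1+\ve$ we have
$\Re(2s-1)\geq3/5+2\ve$. The convexity bound \cite[\S5.1]{titchmarsh} gives
$\zeta(2s-1)\ll_\ve|t|^{1/5}$ there for $|t|\geq1$, whence
$G_2(s)\ll_\ve(1+|t|)^{6/5}$. The strip has width $1/5$ and $G_2$ is bounded
on its right edge. The Phragm\'en--Lindel\"of principle therefore yields
$$
G_2(s)\ll_\ve(1+|t|)^{6(1+\ve-\sigma)}
$$
throughout the strip. Replacing $\ve$ by $\ve/6$ gives \eqref{growth}, and
Theorem \ref{t1} is proved.

\section{Deduction of Theorem \ref{t2}}\label{deduction}

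We shall use the classical mean value estimate
\begin{equation}\label{moments}
\int_{-V}^V|\zeta(\sigma+it)|^m\dd t\ll_{\sigma,\ve}V^{1+\ve}
\qquad(V\geq1).
\end{equation}
For fixed $\sigma<1$ it holds with $m=4$ if $\sigma>1/2$, with $m=6$ if
$\sigma>7/12$, and with $m=8$ if $\sigma>5/8$; see
\cite[Theorem 8.4]{ivic}. We apply it near the line $\sigma=9/10$, after
using the functional equation, as suggested in a comment in the arXiv source
file of \cite{bb}.

Fix $0<\ve<1/360$. On the line $\sigma=9/10+\ve$, the arguments of the six
zeta factors of $E_1(s)$ have real parts
$$
\tfrac25+6\ve,\quad\tfrac12+5\ve,\quad\tfrac35+4\ve,\quad
\tfrac35+4\ve,\quad\tfrac7{10}+3\ve,\quad\tfrac45+2\ve.
$$
The functional equation replaces the first of these by $3/5-6\ve>7/12$, at
the cost of a factor $O((1+|t|)^{1/10-6\ve})$. H\"older's inequality with
exponents $6,4,6,6,8,8$, together with \eqref{moments}, then gives
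\begin{equation}\label{meanE}
\int_{-V}^V|E_1(9/10+\ve+it)|\dd t\ll_\ve V^{11/10}\qquad(V\geq1).
\end{equation}

Define $P$ by
$$
BP(\log B)=\mathop{\mathrm{Res}}_{s=1}\,Z_{U,H}(s)\frac{B^s}{s}.
$$
Since $E_1(s)\sim(s-1)^{-6}/2880$ as $s\to1$, it follows from \eqref{decomp}
and \eqref{value} that $P$ has degree $5$ and leading coefficient
$12\tau_\infty\tau/(5!\cdot2880)=\tau_\infty\tau/28800$.

Let $T=B^{1/11}$. Fix two smooth functions $w\geq0$ of integral $1$, one
supported in $[-1,0]$ and the other in $[0,1]$. By monotonicity,
$N_{U,H}(B)$ lies between the two values of
$$
N_w=\int_\R w(u)N_{U,H}(Be^{u/T})\dd u,
$$
so it suffices to estimate these. Mellin inversion gives
$$
N_w=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}Z_{U,H}(s)K(s)\dd s,\qquad
K(s)=\frac{B^s}{s}\int_\R w(u)e^{us/T}\dd u.
$$
For $4/5\leq\sigma\leq2$ and any $A>0$, integration by parts shows that
$$
K(s)\ll_AB^\sigma(1+|t|)^{-1}(1+|t|/T)^{-A}.
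$$
Insert \eqref{decomp}, each term of which grows at most polynomially in
$|t|$ for $\sigma\geq 9/10+\ve$. Move the line of integration to
$\sigma=9/10+\ve$ for the first term and, using \eqref{growth}, to
$\sigma=4/5+\ve$ for the other two. The residues at $s=1$ add up to
$$
\int_\R w(u)Be^{u/T}P(\log B+u/T)\dd u=BP(\log B)+O_\ve(B^{1+\ve}/T).
$$
On the first line $E_2G_1$ is bounded, and we apply \eqref{meanE} on dyadic
ranges of $t$. On the second line the two terms are
$O_\ve((1+|t|)^{6/5})$. Thus
$$
N_w-BP(\log B)\ll_\ve
B^\ve\Big(\frac BT+B^{9/10}T^{1/10}+B^{4/5}T^{6/5}\Big).
$$
Each of the three terms in brackets equals $B^{10/11}$, and Theorem \ref{t2}
follows.

\begin{thebibliography}{99}

\bibitem{bb}
R. de la Bret\`eche and T.D. Browning, On Manin's conjecture for singular
del Pezzo surfaces of degree four, I. \emph{Michigan Math. J.} \textbf{55}
(2007), 51--80. (References are to arXiv:math/0412086.)

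\bibitem{bb2}
R. de la Bret\`eche and T.D. Browning, On Manin's conjecture for singular
del Pezzo surfaces of degree four, II. \emph{Math. Proc. Cambridge Philos.
Soc.} \textbf{143} (2007), 579--605. (arXiv:math/0502510.)

\bibitem{bbd}
R. de la Bret\`eche, T.D. Browning and U. Derenthal, On Manin's conjecture
for a certain singular cubic surface. \emph{Ann. Sci. \'Ecole Norm. Sup.}
\textbf{40} (2007), 1--50.

\bibitem{clt}
A. Chambert-Loir and Y. Tschinkel, On the distribution of points of bounded
height on equivariant compactifications of vector groups. \emph{Invent.
Math.} \textbf{148} (2002), 421--452.

\bibitem{df}
U. Derenthal and C. Frei, Counting imaginary quadratic points via universal
torsors, II. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{156} (2014),
383--407.

\bibitem{fmt}
J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of bounded height on
Fano varieties. \emph{Invent. Math.} \textbf{95} (1989), 421--435.

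\bibitem{ivic}
A. Ivi\'c, \emph{The Riemann zeta-function}. Wiley, New York, 1985.

\bibitem{loughran}
D. Loughran, Manin's conjecture for a singular sextic del Pezzo surface.
\emph{J. Th\'eor. Nombres Bordeaux} \textbf{22} (2010), 675--701.

\bibitem{peyre}
E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{ttt}
R. Takloo-Bighash, S. Tanimoto and Y. Tschinkel, Manin's conjecture for
equivariant compactifications of algebraic groups and homogeneous spaces.
Preprint, 2026. (arXiv:2612.37749.)

\bibitem{titchmarsh}
E.C. Titchmarsh, \emph{The theory of the Riemann zeta-function}. 2nd ed.,
revised by D.R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
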